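\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfp}{\mathbf{p}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\BFZ}{\mathrm{BFZ}}
\newcommand{\prin}{\mathrm{prin}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Frieze points and gliding symmetry]{Frieze points and gliding symmetry\\ from the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

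\begin{abstract}
A.~de Saint Germain, M.~Huang, and J.-H.~Lu described the friezes of acyclic cluster algebras with BFZ, principal, or trivial coefficients as positive integral points of explicit affine varieties. We give a short proof of their theorem, valid over $\ZZ$, in which all three cases come from one polynomial ring. The only result on cluster algebras that we assume is the Laurent phenomenon, applied to two clusters. We also give a short proof of their theorem on the gliding symmetry of frieze patterns of finite type with arbitrary coefficients. It uses denominator vectors and never computes the coefficients.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Coxeter's frieze patterns \cite{Cox} were extended to generalized Cartan matrices by Assem, Reutenauer, and Smith \cite{ARS}. In \cite{SHL}, de Saint Germain, Huang, and Lu studied them, with coefficients, through the following geometric notion.

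\begin{definition}
Let $\calA$ be a finitely generated cluster algebra of geometric type over $\ZZ$, and let $\calA_\CC=\calA\otimes\CC$. A complex point of $\operatorname{Spec}\calA_\CC$ is a {\it frieze point} if the value there of each cluster variable and each frozen variable is a positive integer. \hfill$\diamond$
\end{definition}

Our main purpose is to give a simpler proof of their description of frieze points \cite[Theorem 1.4]{SHL}. We do the same for their symmetry theorem \cite[Theorem 1.7]{SHL}. Both are proved in full, and no result of \cite{SHL} is used. We do not treat the descriptions of frieze points by generalized minors \cite[Theorems 1.5 and 1.6]{SHL}.

\subsection{Frieze points for three choices of coefficients}
Fix an $r\times r$ symmetrizable generalized Cartan matrix $A=(a_{i,j})$, and define $B_A$ and $U_A$ by
\[
(B_A)_{i,j}=\begin{cases}-a_{i,j},& i<j,\\ 0,& i=j,\\ a_{i,j},& i>j,\end{cases}
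\qquad
(U_A)_{i,j}=\begin{cases}a_{i,j},& i<j,\\ 1,& i=j,\\ 0,& i>j.\end{cases}
\]
For an $l\times r$ integral matrix $P$, let $\calA(P)$ be the cluster algebra over $\ZZ$ whose initial seed has mutation matrix $B_A$ and coefficient matrix $P$. Frozen variables are not inverted. The algebras with {\it BFZ}, {\it principal}, and {\it trivial coefficients} are $\calA^\BFZ=\calA(U_A)$, $\calA^\prin=\calA(I_r)$, and the algebra $\calA^\triv$ with $l=0$. For $i\in[1,r]$ and $\bfz=(z_1,\ldots,z_{2r})$, put
\begin{gather*}
q_i^+=\prod_{j<i}x_j^{-a_{j,i}},\qquad q_i^-=\prod_{j>i}x_j^{-a_{j,i}},\\
p_i(\bfz)=z_iz_{r+i}-\prod_{j>i}z_j^{-a_{j,i}}\prod_{j<i}z_{r+j}^{-a_{j,i}}.
\end{gather*}

\begin{theorem}[{\cite[Theorem 1.4]{SHL}}]\label{t:main}
1) The variety $\operatorname{Spec}\calA^\BFZ_\CC$ is isomorphic to $\CC^{2r}$, with coordinates $\bfz$ and frozen variables $p_1(\bfz),\ldots,p_r(\bfz)$. Its frieze points are the $\bfz\in(\ZZ_{>0})^{2r}$ with $p_i(\bfz)>0$ for all $i\in[1,r]$.

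2) The variety $\operatorname{Spec}\calA^\prin_\CC$ is isomorphic to
\[
V^\prin=\{(\bfx,\bfx',\bfy)\in\CC^{3r}:\ x_ix_i'=y_iq_i^++q_i^-,\ i\in[1,r]\},
\]
and its frieze points form the set $V^\prin\cap(\ZZ_{>0})^{3r}$.

3) The variety $\operatorname{Spec}\calA^\triv_\CC$ is isomorphic to each of
\begin{align*}
V^\triv&=\{\bfz\in\CC^{2r}:\ p_i(\bfz)=1,\ i\in[1,r]\},\\
W^\triv&=\{(\bfx,\bfx')\in\CC^{2r}:\ x_ix_i'=q_i^++q_i^-,\ i\in[1,r]\}.
\end{align*}
In these two models the frieze points form the sets $V^\triv\cap(\ZZ_{>0})^{2r}$ and $W^\triv\cap(\ZZ_{>0})^{2r}$.
\end{theorem}

The isomorphism in 1) is due to Geiss, Leclerc, and Schr\"oer \cite[Theorem 1.4 and Proposition 7.4]{GLS}, and we keep their short argument. The difficulty lies in 2) and 3). The proof in \cite{SHL} quotes the theorem of Berenstein, Fomin, and Zelevinsky on generators and relations of acyclic cluster algebras with invertible frozen variables \cite[Corollary 1.21]{BFZ}. An appendix, which uses a different monomial order for each $y_i$, then removes the inverses of the $y_i$. Another route is Muller's method of covering by isolated cluster algebras. He proved that an acyclic cluster algebra equals its upper cluster algebra \cite{Mu2}, and he indicated how the method yields generators and relations \cite[\S6]{Mu1}. Bucher, Machacek, and Shapiro \cite{BMS} adapted it to certain non-invertible frozen variables.

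We need neither the theorem of \cite{BFZ} nor a covering. The proof in \S\ref{s:points} has three steps.

(1) The argument for 1), applied to $\calA^\prin$, shows that every cluster variable is a polynomial in two clusters $z_1,\ldots,z_r$ and $z_{r+1},\ldots,z_{2r}$, with coefficients in $\ZZ[\bfy^{\pm1}]$.

(2) One congruence modulo $x_i$ puts $z_{r+i}$ in $\ZZ[\bfx,\bfx',\bfy^{\pm1}]$. This reverses a computation of Baur and Nasr-Isfahani \cite[Lemma 3.1]{BNI}, who start from the theorem of \cite{BFZ} and express $x_i'$ in terms of $\bfz$.

(3) The lexicographic argument for \cite[Theorem 1.16]{BFZ} remains valid when some $y_i$ is zero. Setting $y_i=0$ removes the inverse of $y_i$, and setting all $y_i=1$ gives both models in 3).

The positivity theorem of \cite{GHKK}, used in \cite{SHL} to recognize frieze points, is also not needed.

\subsection{Gliding symmetry in finite type}
Each coefficient matrix $P$ determines a class of {\it frieze patterns} $f(i,m)$, $(i,m)\in[1,r]\times\ZZ$; see Definition \ref{d:pattern}. Suppose that $A$ is of finite type, with simple reflections $s_i$, fundamental weights $\omega_i$, and longest Weyl group element $w_0$. Let $c=s_1\cdots s_r$, and define $i^*$ by $w_0\omega_i=-\omega_{i^*}$. As in \cite[Proposition 1.3]{YZ}, let $h_i=h(i;c)$ be the positive integer for which
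\begin{equation}\label{eq:h}
\omega_i>c\omega_i>\cdots>c^{h_i}\omega_i=-\omega_{i^*}
\end{equation}
in the dominance order, and put $\bfF(i,m)=(i^*,\,m+h_{i^*}+1)$.

\begin{theorem}[{\cite[Theorem 1.7]{SHL}}]\label{t:glide}
Let $A$ be of finite type and let $P$ be arbitrary. Every frieze pattern $f$ associated to $A$ and $P$ satisfies $f(\bfF(i,m))=f(i,m)$ for all $(i,m)\in[1,r]\times\ZZ$.
\end{theorem}

The proof in \cite{SHL} combines the realization of cluster variables as generalized minors by Yang and Zelevinsky \cite{YZ}, Keller's periodicity theorem \cite{Ke}, a computation of $c$-vectors, and the separation formula \cite{FZ4}. In \S\ref{s:glide} we use none of these. The frozen variables drop out of the recursion for denominator vectors, and this recursion shows that a certain cluster variable is divisible by $x_{i^*}$. Divisibility then forces equality.

The study of periodicity through a piecewise-linear recursion on roots goes back to Fomin and Zelevinsky \cite{FZY}, \cite[\S10]{FZ4}; see also the survey \cite{Na}. The denominator vectors that we compute are known \cite[Theorem 1.8]{YZ}, and the last step is a form of the irreducibility of cluster variables \cite[Theorem 1.3]{GLS}. We include direct proofs of both.

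\subsection{Notation}
We write $[1,r]=\{1,\ldots,r\}$ and $[a]_+=\max(a,0)$, the latter being applied to vectors entry by entry. For a tuple $\bfu$ and an integral vector $n$, we write $\bfu^n=\prod_j u_j^{n_j}$. Distinct indices $i,j$ are {\it adjacent} if $a_{i,j}\neq0$. We put $\ep_{j,i}=1$ if $j<i$, and $\ep_{j,i}=0$ otherwise.

\section{Preliminaries on cluster algebras}

\subsection{Seeds and the Laurent phenomenon}
A seed consists of a cluster $\bfu=(u_1,\ldots,u_r)$, frozen variables $\bfp=(p_1,\ldots,p_l)$, and an $(r+l)\times r$ integral matrix $(b_{j,i})$. The entries of $(\bfu,\bfp)$ freely generate the ambient field over $\QQ$. The first $r$ rows of the matrix form the skew-symmetrizable mutation matrix $B$, and the other rows form the coefficient matrix $P$. Denote their $k$th columns by $B_k$ and $P_k$. The mutation $\mu_k$ is the involution that replaces $u_k$ by $u_k'$, where
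\begin{equation}\label{eq:exchange}
u_ku_k'=\bfu^{[B_k]_+}\bfp^{[P_k]_+}+\bfu^{[-B_k]_+}\bfp^{[-P_k]_+},
\end{equation}
negates row $k$ and column $k$, and adds $[b_{j,k}]_+[b_{k,i}]_+-[-b_{j,k}]_+[-b_{k,i}]_+$ to every other entry $b_{j,i}$. The cluster algebra $\calA$ is the ring generated by $\bfp$ and all clusters obtained by iterated mutation. By \eqref{eq:exchange}, every cluster variable is {\it subtraction-free} in any $(\bfu,\bfp)$: it is a quotient of non-zero polynomials with non-negative coefficients.

\begin{theorem}[{\cite[Theorem 3.1]{FZ1}, \cite[Proposition 11.2]{FZ2}}]\label{t:Laurent}
For every cluster $\bfu$ one has $\calA\subset\ZZ[\bfu^{\pm1},\bfp]$.
\end{theorem}

\subsection{The acyclic belt}
Let $\Sigma(1,0)$ be the initial seed of $\calA(P)$, and let $\bfx=(x_1,\ldots,x_r)$ be its cluster. Define seeds $\Sigma(i,m)$ for all $(i,m)\in[1,r]\times\ZZ$ by
\[
\Sigma(i+1,m)=\mu_i\Sigma(i,m)\quad(i<r),\qquad \Sigma(1,m+1)=\mu_r\Sigma(r,m).
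\]
We order the pairs $(i,m)$ accordingly, first by $m$ and then by $i$. Let $u(i,m)$ be the $i$th cluster variable of $\Sigma(i,m)$, and let $p(i,m)$ be the $i$th column of its coefficient matrix. Then $u(i,0)=x_i$, and the $j$th cluster variable of $\Sigma(i,m)$ is $u(j,m+\ep_{j,i})$. The next lemma is standard; compare \cite[\S5.2]{SHL}.

\begin{lemma}\label{l:belt}
Every seed $\Sigma(1,m)$ has mutation matrix $B_A$, and
\begin{gather}
u(i,m)\,u(i,m+1)=\bfp^{[p(i,m)]_+}+\bfp^{[-p(i,m)]_+}\prod_{j\ne i}u(j,m+\ep_{j,i})^{-a_{j,i}},\label{eq:belt}\\
p(i,0)=P_i-\sum_{j<i}a_{j,i}\,[p(j,0)]_+.\label{eq:p0}
\end{gather}
\end{lemma}

\begin{proof}
If column $k$ of a mutation matrix is non-positive, then row $k$ is non-negative. In this case $\mu_k$ changes the mutation matrix only by negating that row and column, and it adds $b_{k,i}[P_k]_+$ to the coefficient column $P_i$ for $i\neq k$. After rows and columns $1,\ldots,k-1$ of $B_A$ are negated, one has $b_{j,k}=a_{j,k}\le0$ and $b_{k,j}=-a_{k,j}$ for $j\ne k$. So this description applies to $\mu_1,\ldots,\mu_r$ in turn, and their composite negates each off-diagonal entry of $B_A$ twice. All three assertions follow.
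\end{proof}

\begin{definition}[{\cite[Definition 1.3]{SHL}}]\label{d:pattern}
A {\it frieze pattern associated to $A$ and $P$} is a family of positive integers $f(i,m)$ and $f(p_j)$ that satisfy all the relations \eqref{eq:belt} when substituted for $u(i,m)$ and $p_j$. \hfill$\diamond$
\end{definition}

\section{Frieze points for three choices of coefficients}\label{s:points}

For each of the three algebras, we put $z_i=u(i,0)=x_i$ and $z_{r+i}=u(i,1)$. Thus $(z_1,\ldots,z_r)$ and $(z_{r+1},\ldots,z_{2r})$ are the clusters of $\Sigma(1,0)$ and $\Sigma(1,1)$.

\subsection{The case of BFZ coefficients}
For $P=U_A$, induction in \eqref{eq:p0} shows that $p(i,0)$ is the $i$th standard basis vector. So \eqref{eq:belt} for $m=0$ reads
\begin{equation}\label{eq:z}
z_iz_{r+i}=p_i+q_i^-M_i,\qquad\text{where}\quad M_i=\prod_{j<i}z_{r+j}^{-a_{j,i}}.
\end{equation}
That is, $p_i=p_i(\bfz)$. The $2r$ elements of $\bfz$ therefore generate the ambient field, which has transcendence degree $2r$, and so they are algebraically independent. Moreover,
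\begin{equation}\label{eq:two}
\ZZ[z_1^{\pm1},\ldots,z_r^{\pm1},\bfp]\;\cap\;\ZZ[z_{r+1}^{\pm1},\ldots,z_{2r}^{\pm1},\bfp]\;\subset\;\ZZ[\bfz].
\end{equation}
Indeed, written as Laurent polynomials in $\bfz$, the elements of the first ring contain no negative powers of $z_{r+1},\ldots,z_{2r}$, and those of the second contain none of $z_1,\ldots,z_r$. Theorem \ref{t:Laurent} now gives the result of \cite{GLS}.

\begin{proposition}\label{p:BFZ}
The algebra $\calA^\BFZ$ is the polynomial ring $\ZZ[\bfz]$, and its frozen variables are the $p_i(\bfz)$. \qed
\end{proposition}

\subsection{The case of principal coefficients}
Denote the frozen variables of $\calA^\prin$ by $\bfy=(y_1,\ldots,y_r)$. Mutating the initial seed in direction $i$ gives the cluster variable $x_i'=(y_iq_i^++q_i^-)/x_i$. We have
\[
R:=\ZZ[\bfx,\bfx',\bfy]\;\subset\;\calA^\prin\;\subset\;L:=\ZZ[\bfx^{\pm1},\bfy].
\]
By \eqref{eq:p0}, the vectors $p(i,0)$ are non-negative, and the monomials $p_i:=\bfy^{p(i,0)}$ satisfy
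\begin{equation}\label{eq:py}
p_i=y_i\prod_{j<i}p_j^{-a_{j,i}}.
\end{equation}
In particular, each $y_i$ is a Laurent monomial in $\bfp=(p_1,\ldots,p_r)$. With this meaning of $\bfp$, the relation \eqref{eq:belt} for $m=0$ is again \eqref{eq:z}. Hence $\bfz$ is again algebraically independent, and \eqref{eq:two} holds.

\begin{lemma}\label{l:loc}
One has $\calA^\prin\subset\ZZ[\bfz,\bfp^{-1}]=R[\bfy^{-1}]$.
\end{lemma}

\begin{proof}
By Theorem \ref{t:Laurent}, any element of $\calA^\prin$ lies in the left side of \eqref{eq:two} after multiplication by a monomial in $\bfp$. Thus $\ZZ[\bfz,\bfp^{-1}]$ contains $\calA^\prin$, and so it contains $R':=R[\bfy^{-1}]$.

It remains to show that $z_{r+i}\in R'$, which we do by induction on $i$. The induction hypothesis gives $M_1,\ldots,M_i\in R'$, and we compute modulo $x_iR'$. If $j<i$ is adjacent to $i$, then $x_i$ divides $q_j^-$, so $x_jz_{r+j}\equiv p_j$ by \eqref{eq:z}. By \eqref{eq:py},
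\[
y_iq_i^+M_i=y_i\prod_{j<i}(x_jz_{r+j})^{-a_{j,i}}\equiv p_i.
\]
Therefore
\[
x_iz_{r+i}=p_i+q_i^-M_i\equiv(y_iq_i^++q_i^-)M_i=x_ix_i'M_i\equiv0.
\]
Dividing by $x_i$ in the ambient field gives $z_{r+i}\in R'$.
\end{proof}

The proof of the next lemma is that of \cite[Theorem 1.16]{BFZ}. What matters here is that the coefficients $\eta_i$ may vanish.

\begin{lemma}\label{l:lex}
Let $K$ be an integral domain, let $\eta_1,\ldots,\eta_r\in K\setminus\{-1\}$, and put $\phi_i=\eta_iq_i^++q_i^-$. With $\bfx$ and $\bfx'$ regarded as indeterminates, the homomorphism of $K[\bfx]$-algebras
\[
K[\bfx,\bfx']/(x_ix_i'-\phi_i:\ i\in[1,r])\longrightarrow K[\bfx^{\pm1}],\qquad x_i'\longmapsto\phi_i/x_i,
\]
is injective.
\end{lemma}

\begin{proof}
Replacing $x_ix_i'$ by $\phi_i$ lowers the degree in $\bfx'$. So the source is spanned over $K$ by the {\it standard monomials} $\prod_i x_i^{[n_i]_+}(x_i')^{[-n_i]_+}$, $n\in\ZZ^r$. It suffices to show that their images $e_n=\bfx^n\prod_i\phi_i^{[-n_i]_+}$ are linearly independent.

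Order Laurent monomials lexicographically, comparing the exponents of $x_1$ first. Each $\phi_i$ is non-zero, and its lowest monomial involves only $x_{i+1},\ldots,x_r$. Indeed, this monomial is $q_i^-$ if $q_i^+\ne1$, and otherwise $\phi_i=\eta_i+q_i^-$. Hence the exponent of $x_i$ in the lowest monomial of $e_n$ is $n_i$ plus a function of $n_1,\ldots,n_{i-1}$. The $e_n$ thus have distinct lowest monomials, and so they are linearly independent.
\end{proof}

\begin{proposition}\label{p:prin}
The ring $\calA^\prin$ has generators $\bfx,\bfx',\bfy$ and defining relations $x_ix_i'=y_iq_i^++q_i^-$, $i\in[1,r]$.
\end{proposition}

\begin{proof}
Lemma \ref{l:lex} with $K=\ZZ[\bfy]$ and $\eta_j=y_j$ gives this presentation for $R$. The same lemma with $K=\ZZ[\bfy]/(y_i)$ then says that $R/y_iR\to L/y_iL$ is injective. In other words, if $v\in L$ and $y_iv\in R$, then $v\in R$.

Let $u\in\calA^\prin\subset L$. By Lemma \ref{l:loc}, $\bfy^nu\in R$ for some $n\in(\ZZ_{\ge0})^r$. Removing the factors of $\bfy^n$ one at a time gives $u\in R$.
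\end{proof}

\begin{remark}
We have also shown that the standard monomials form a $\ZZ[\bfy]$-basis of $\calA^\prin$, which is the result of the appendix of \cite{SHL}. \hfill$\diamond$
\end{remark}

\subsection{The case of trivial coefficients}

\begin{proposition}\label{p:triv}
There are isomorphisms
\[
\calA^\triv\cong\ZZ[\bfx,\bfx']/(x_ix_i'-q_i^+-q_i^-:\ i\in[1,r])\cong\ZZ[\bfz]/(p_i(\bfz)-1:\ i\in[1,r]),
\]
under which the entries of $\bfx$, $\bfx'$, and $\bfz$ correspond to cluster variables.
\end{proposition}

\begin{proof}
Let $\sigma:L\to\ZZ[\bfx^{\pm1}]$ set every $y_i$ equal to $1$. Induction in \eqref{eq:exchange} shows that $\sigma$ takes each cluster of $\calA^\prin$ to the cluster of $\calA^\triv$ reached by the same mutations. Hence $\calA^\triv=\sigma(\calA^\prin)=\sigma(R)$. Lemma \ref{l:lex} with $K=\ZZ$ and all $\eta_i=1$ gives the first isomorphism.

The middle ring is the quotient of $R$, and so also of $R[\bfy^{-1}]$, by the elements $y_i-1$. By Lemma \ref{l:loc}, $R[\bfy^{-1}]=\ZZ[\bfz,\bfp^{-1}]$. By \eqref{eq:py}, the $y_i-1$ generate the same ideal of this ring as the $p_i-1$. This gives the second isomorphism.
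\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Tensor Propositions \ref{p:BFZ}, \ref{p:prin}, and \ref{p:triv} with $\CC$. By Theorem \ref{t:Laurent} and the flatness of $\CC$ over $\ZZ$, the resulting rings embed in Laurent polynomial rings. So they are domains, and they are the coordinate rings of the stated varieties.

In each of the four models, every coordinate is a cluster variable or a frozen variable. Thus frieze points satisfy the stated conditions. Conversely, take a point satisfying them. The coordinates generate the cluster algebra over $\ZZ$, so all cluster and frozen variables have integral values there. The initial cluster and the frozen variables have positive values, and \eqref{eq:exchange} carries positivity from each seed to its mutations. The point is therefore a frieze point. \qed

\section{Periodicity on the acyclic belt}\label{s:glide}

In this section $A$ is of finite type and $P$ is arbitrary.

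\subsection{Preliminaries on roots}
Let $\alpha_1,\ldots,\alpha_r$ be the simple roots, so that $s_j\alpha_i=\alpha_i-a_{j,i}\alpha_j$. Fix an inner product invariant under the Weyl group. The coefficient of $\alpha_i$ in a root $\beta$ has the sign of $(\beta,\omega_i)$. The involution $i\mapsto i^*$ satisfies $a_{j^*,i^*}=a_{j,i}$. Put
\[
\beta_i=s_1\cdots s_{i-1}\alpha_i=\omega_i-c\omega_i,\qquad \gamma_i=s_r\cdots s_{i+1}\alpha_i=-c^{-1}\beta_i.
\]
Telescoping the two products gives
\begin{equation}\label{eq:bg}
\beta_i-\alpha_i=\sum_{j<i}(-a_{j,i})\beta_j,\qquad \gamma_i-\alpha_i=\sum_{j>i}(-a_{j,i})\gamma_j.
\end{equation}
Thus $\beta_i$ is a positive root involving only $\alpha_1,\ldots,\alpha_i$, and $\gamma_i$ is a positive root involving only $\alpha_i,\ldots,\alpha_r$. Subtracting the two identities and applying $c^m$, we get
\begin{equation}\label{eq:mesh}
c^{m-1}\beta_i+c^m\beta_i=\sum_{j\ne i}(-a_{j,i})\,c^{m-1+\ep_{j,i}}\beta_j.
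\end{equation}
By \eqref{eq:h}, the root $c^m\beta_i$ is positive for $0\le m<h_i$, and
\begin{equation}\label{eq:end}
c^{h_i}\beta_i=-\beta_{i^*},\qquad c^{h_i-1}\beta_i=\gamma_{i^*}.
\end{equation}

\begin{lemma}[{\cite[Proposition 1.6]{YZ}}]\label{l:h}
If $i$ and $j$ are adjacent, then $h_i+\ep_{j,i}=h_j+\ep_{j^*,i^*}$.
\end{lemma}

\begin{proof}
Write $c^{\ep_{j,i}}\beta_j=s_1\cdots s_i\,v\alpha_j$, where $v=s_{i+1}\cdots s_{j-1}$ if $i<j$, and $v=s_{i+1}\cdots s_rs_1\cdots s_{j-1}$ if $j<i$. Neither $s_i$ nor $s_j$ occurs in $v$, so $v\alpha_j$ is a positive root involving $\alpha_j$ but not $\alpha_i$. As $a_{i,j}<0$, the coefficient of $\alpha_i$ is positive in $s_iv\alpha_j$, and hence in $c^{\ep_{j,i}}\beta_j$. For $n=h_i+\ep_{j,i}$, we deduce from \eqref{eq:h} that
\[
(c^n\beta_j,\omega_{i^*})=-(c^{\ep_{j,i}}\beta_j,\omega_i)<0.
\]
So $c^n\beta_j$ is negative, and $n\ge h_j$. If $n=h_j$, then $\beta_{j^*}$ involves $\alpha_{i^*}$ by \eqref{eq:end}, so $i^*<j^*$. This proves $h_i+\ep_{j,i}\ge h_j+\ep_{j^*,i^*}$. Interchanging $i$ and $j$ gives the opposite inequality.
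\end{proof}

\subsection{Denominator vectors and divisibility}
Let $\operatorname{ord}_k$ be the $x_k$-adic valuation of $\QQ(\bfx,\bfp)$, and put
\[
d(i,m)=-\sum_{k}\operatorname{ord}_k(u(i,m))\,\alpha_k.
\]
For subtraction-free $a$ and $b$ there is no cancellation, so $\operatorname{ord}_k(a+b)=\min(\operatorname{ord}_ka,\operatorname{ord}_kb)$. Monomials in $\bfp$ have valuation zero. Whatever the vectors $p(i,m)$ are, \eqref{eq:belt} therefore gives
\begin{equation}\label{eq:d}
d(i,m)+d(i,m+1)=\Big[\sum_{j\ne i}(-a_{j,i})\,d(j,m+\ep_{j,i})\Big]_+,
\end{equation}
where $[\,\cdot\,]_+$ is taken in the basis of simple roots.

\begin{lemma}\label{l:d}
For every $i\in[1,r]$,
\[
d(i,0)=-\alpha_i,\qquad d(i,m)=c^{m-1}\beta_i\quad(1\le m\le h_i),\qquad d(i,h_i+1)=-\alpha_{i^*}.
\]
\end{lemma}

\begin{proof}
The first formula is clear. For $0\le m\le h_i$ we compute $d(i,m+1)$ from \eqref{eq:d}, by induction along the belt. Only the $j$ adjacent to $i$ contribute to the sum. For these, Lemma \ref{l:h} gives $m+\ep_{j,i}\le h_j+1$, so the induction hypothesis applies to every term.

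{\bf Case 1:} $m=0$. By \eqref{eq:bg}, the terms with $j<i$ add up to $\beta_i-\alpha_i$, a non-negative combination of the $\alpha_k$ with $k<i$. The other terms form a non-positive combination of the $\alpha_k$ with $k>i$. So the right side of \eqref{eq:d} is $\beta_i-\alpha_i$, and $d(i,1)=\beta_i$.

{\bf Case 2:} $0<m<h_i$. Here $1\le m+\ep_{j,i}\le h_j$, so each $d(j,m+\ep_{j,i})$ is a positive root. The bracket in \eqref{eq:d} can be dropped, and \eqref{eq:mesh} gives $d(i,m+1)=c^m\beta_i$.

{\bf Case 3:} $m=h_i$. By \eqref{eq:end} and Lemma \ref{l:h}, we have $d(i,m)=\gamma_{i^*}$, while $d(j,m+\ep_{j,i})$ is $\gamma_{j^*}$ if $j^*>i^*$ and $-\alpha_{j^*}$ if $j^*<i^*$. As in Case 1, the two kinds of terms involve disjoint sets of simple roots. By \eqref{eq:bg}, the right side of \eqref{eq:d} is $\gamma_{i^*}-\alpha_{i^*}$, and so $d(i,m+1)=-\alpha_{i^*}$.
\end{proof}

The argument for the next lemma is taken from \cite[\S\S2--3]{GLS}.

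\begin{lemma}\label{l:divide}
If $u$ and $x$ are cluster variables and $u=xg$ with $g\in\calA(P)$, then $u=x$.
\end{lemma}

\begin{proof}
Let $\bfu$ be a cluster containing $u$. By Theorem \ref{t:Laurent}, $x$ and $g$ lie in $\ZZ[\bfu^{\pm1},\bfp]$. Their product is a unit of this ring, so both are Laurent monomials in $\bfu$ up to sign.

Suppose that one of them contains a negative power of some $u_k$, and let $\bfu'$ be the cluster obtained by mutation in direction $k$. By Theorem \ref{t:Laurent}, $u_k$ is then a unit of $\ZZ[(\bfu')^{\pm1},\bfp]$, and so is $u_ku_k'$. This is impossible, because by \eqref{eq:exchange} the homomorphism to $\ZZ$ sending all entries of $(\bfu',\bfp)$ to $1$ sends $u_ku_k'$ to $2$.

Hence $x=\pm1$ or $x=\pm u$. Since $x$ is non-constant and subtraction-free, $x=u$.
\end{proof}

\subsection{Proof of Theorem \ref{t:glide}}
By Theorem \ref{t:Laurent} and Lemma \ref{l:d}, $u(i,h_i+1)$ lies in $x_{i^*}\ZZ[\bfx,\bfp]$. By Lemma \ref{l:divide}, it equals $x_{i^*}=u(i^*,0)$. This holds for every coefficient matrix, so by Lemma \ref{l:belt} we may take any $\Sigma(1,m)$ as the initial seed. Replacing $i$ by $i^*$, we obtain
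\[
u(\bfF(i,m))=u(i,m),\qquad (i,m)\in[1,r]\times\ZZ.
\]

Given a frieze pattern $f$, let $\psi:\ZZ[\bfx^{\pm1},\bfp]\to\QQ$ be the homomorphism with $\psi(x_i)=f(i,0)$ and $\psi(p_j)=f(p_j)$. In \eqref{eq:belt}, $(i,m)$ is the earliest pair and $(i,m+1)$ is the latest. As $f$ never vanishes, induction along the belt in both directions gives $\psi(u(i,m))=f(i,m)$ for all $(i,m)$. Hence $f(\bfF(i,m))=f(i,m)$. \qed

\begin{thebibliography}{GHKK18}

\bibitem[ARS10]{ARS} I. Assem, C. Reutenauer, and D. Smith, {\it Friezes}, Adv. Math. {\bf 225} (2010), 3134--3165.

\bibitem[BFZ05]{BFZ} A. Berenstein, S. Fomin, and A. Zelevinsky, {\it Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. {\bf 126} (2005), 1--52.

\bibitem[BMS18]{BMS} E. Bucher, J. Machacek, and M. Shapiro, {\it Upper cluster algebras and choice of ground ring}, arXiv:1802.04835.

\bibitem[BNI20]{BNI} K. Baur and A. Nasr-Isfahani, {\it Cluster algebras generated by projective cluster variables}, arXiv:2011.03720.

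\bibitem[Cox71]{Cox} H. S. M. Coxeter, {\it Frieze patterns}, Acta Arith. {\bf 18} (1971), 297--310.

\bibitem[FZ02]{FZ1} S. Fomin and A. Zelevinsky, {\it Cluster algebras I: Foundations}, J. Amer. Math. Soc. {\bf 15} (2002), 497--529.

\bibitem[FZ03a]{FZ2} S. Fomin and A. Zelevinsky, {\it Cluster algebras II: Finite type classification}, Invent. Math. {\bf 154} (2003), 63--121.

\bibitem[FZ03b]{FZY} S. Fomin and A. Zelevinsky, {\it $Y$-systems and generalized associahedra}, Ann. of Math. {\bf 158} (2003), 977--1018.

\bibitem[FZ07]{FZ4} S. Fomin and A. Zelevinsky, {\it Cluster algebras IV: Coefficients}, Compos. Math. {\bf 143} (2007), 112--164.

\bibitem[GHKK18]{GHKK} M. Gross, P. Hacking, S. Keel, and M. Kontsevich, {\it Canonical bases for cluster algebras}, J. Amer. Math. Soc. {\bf 31} (2018), 497--608.

\bibitem[GLS13]{GLS} C. Geiss, B. Leclerc, and J. Schr\"oer, {\it Factorial cluster algebras}, Doc. Math. {\bf 18} (2013), 249--274; arXiv:1110.1199.

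\bibitem[Kel13]{Ke} B. Keller, {\it The periodicity conjecture for pairs of Dynkin diagrams}, Ann. of Math. {\bf 177} (2013), 111--170.

\bibitem[Mul13]{Mu1} G. Muller, {\it Locally acyclic cluster algebras}, Adv. Math. {\bf 233} (2013), 207--247; arXiv:1111.4468.

\bibitem[Mul14]{Mu2} G. Muller, {\it $\mathcal A=\mathcal U$ for locally acyclic cluster algebras}, SIGMA {\bf 10} (2014), 094.

\bibitem[Nak11]{Na} T. Nakanishi, {\it Tropicalization method in cluster algebras}, arXiv:1110.5472.

\bibitem[SHL23]{SHL} A. de Saint Germain, M. Huang, and J.-H. Lu, {\it Friezes of cluster algebras of geometric type}, arXiv:2309.00906.

\bibitem[YZ08]{YZ} S.-W. Yang and A. Zelevinsky, {\it Cluster algebras of finite type via Coxeter elements and principal minors}, Transform. Groups {\bf 13} (2008), 855--895; arXiv:0804.3303.

\end{thebibliography}

\end{document}
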